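\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Hessian estimates and splitting scales]{Hessian estimates, almost linear
harmonic functions and the density of splitting scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H. Huang and X.-T. Huang conjectured that $k$ independent harmonic functions
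of almost linear growth on an $\RCD(0,N)$ space force every large ball to
almost split off $\R^k$. We decide this conjecture for all $(k,N)$ except
$k=2<N\le3$. It is false in general, even for hyperk\"ahler $4$-manifolds.
We prove a sharp substitute: if the functions grow like $r^{1+\alpha}$, then
the radii at which almost splitting fails have logarithmic density $O(\alpha)$.
The main tool is a Hessian estimate for transformed harmonic maps, which needs
neither non-collapsing nor a Reifenberg condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Harmonic functions with almost linear growth}

Cheeger, Colding and Minicozzi \cite{CCM} proved that if a complete manifold
with $\Ric\ge0$ carries $k$ harmonic functions of linear growth, independent
modulo constants, then all its tangent cones at infinity split off $\R^k$.
H. Huang and X.-T. Huang \cite{HH} extended this to $\RCD(0,N)$ spaces. From
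it they derived a gap theorem for harmonic functions, a collapsed version of
the transformation theorem of Cheeger, Jiang and Naber \cite{CJN}, and a smooth
fibration theorem.

The harmonic functions that arise in these blow-up arguments grow slightly
faster than linearly. It is therefore natural to ask whether the theorem of
\cite{CCM} is stable in the growth exponent. For a non-compact pointed
$\RCD(0,N)$ space $(X,p,d,m)$, let $h_\gamma(X,p)$ be the dimension of
\[
\{f\mid \Delta f=0,\ f(p)=0,\ |f|\le C(1+d(p,\cdot)^\gamma)\text{ for some }C\}.
\]
A ball $B_r(p)$ is called $(\epsilon,k)$-Euclidean if it is within
Gromov--Hausdorff distance $\epsilon r$ of an $r$-ball in a product
$\R^k\times Z$.

\begin{conj}[{\cite[Section 1.3]{HH}}]\label{conj}
For every $\epsilon>0$ there is $\delta(N,\epsilon)>0$ with the following
property. If $0<\delta\le\delta(N,\epsilon)$ and $h_{1+\delta}(X,p)=k\le N$,
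then $B_r(p)$ is $(\epsilon,k)$-Euclidean for all sufficiently large $r$.
\end{conj}

It is shown in \cite{HH} that the conjecture holds under nonnegative sectional
curvature. For general $\RCD(0,N)$ spaces, the closest result is Chen's
dimension gap theorem \cite[Theorem 1.3]{Chen}, which gives the conclusion
along some sequence of radii tending to infinity. Our first theorem decides
the conjecture outside one range of parameters.

\begin{thm}\label{thm-range}
Let $k\in\mathbb Z^+$ and $N\ge k$.
\begin{itemize}
\item[(1)] Conjecture \ref{conj} holds if $N=k$, and if $k=1$ and $N\le2$.
\item[(2)] Suppose $N>k\ge3$ or $N>k+1$. Then there is an $\RCD(0,N)$ space
with $h_{1+\delta}(X,p)=k$ for every $\delta\in(0,1)$, one of whose tangent
cones at infinity contains no line. In particular, Conjecture \ref{conj} fails.
\end{itemize}
\end{thm}

The conjecture becomes true for all $(k,N)$ once a sparse set of radii is
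discarded. Put
\[
\mathcal B_{\epsilon,k}=\{r\ge1\mid B_r(p)\text{ is not }
(\epsilon,k)\text{-Euclidean}\},
\]
and let $\ell$ denote the outer measure $dr/r$ on $(0,\infty)$.

\begin{thm}\label{thm-density}
Let $(X,p,d,m)$ be an $\RCD(0,N)$ space and $k\le N$. Let $u:X\to\R^k$ be
harmonic, with $u(p)=0$ and linearly independent components. Suppose
$\sup_{B_r(p)}|u|\le r\,\omega(r)$ for $r\ge1$, where $\omega\ge1$. Then for
every $\epsilon>0$,
\begin{equation}\label{eq-density}
\ell\big(\mathcal B_{\epsilon,k}\cap[1,R]\big)
\le C(N,\epsilon)\log\omega(32R)+O(1)\qquad\text{as }R\to\infty.
\end{equation}
In particular, if $h_{1+\alpha}(X,p)\ge k$ for some $\alpha\ge0$, then
\begin{equation}\label{eq-density2}
\limsup_{R\to\infty}\frac{\ell(\mathcal B_{\epsilon,k}\cap[1,R])}{\log R}
\le C(N,\epsilon)\,\alpha.
\end{equation}
\end{thm}

This is sharp up to the constant, even among Ricci-flat manifolds.

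\begin{thm}\label{thm-flat}
For every $n\ge4$ there are positive constants $\epsilon_0,\Lambda_0,C$ with
the following property. Let $\rho_0=1$ and $\rho_j\ge\Lambda_0\rho_{j-1}$ for
$j\ge1$. Then there are a complete Ricci-flat $n$-manifold $(M,p)$,
hyperk\"ahler if $n=4$, and a harmonic map $u:M\to\R^{n-1}$ with $u(p)=0$ and
linearly independent components, such that:
\begin{itemize}
\item[(1)] $|u|\le C\,2^{j/2}r$ on $B_r(p)$ whenever $j\ge1$ and $r\le\rho_j$;
\item[(2)] $B_r(p)$ is not $(\epsilon_0,n-3)$-Euclidean whenever $j\ge1$ and
$r\in[\rho_j,2\rho_j]$;
\item[(3)] $h_{1+\alpha}(M,p)\le n-1$ for all sufficiently small $\alpha>0$.
\end{itemize}
\end{thm}

\begin{rem}
Take $\rho_j=\Lambda^j$ with $\Lambda\ge\Lambda_0$. Then $u$ has growth order
at most $1+\alpha$ with $\alpha=\log\sqrt2/\log\Lambda$, while the radii in (2)
have logarithmic density $2\alpha$. So the linear dependence in
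\eqref{eq-density2} is optimal.

Next, let $\omega$ be any nondecreasing unbounded function, and choose the
$\rho_j$ with $\omega(\rho_j)\ge2^{j/2}$. Then $\sup_{B_r(p)}|u|=O(r\omega(r))$.
So the theorem of \cite{CCM} fails for every growth rate beyond the linear one.
Taking $\omega(r)=1+\log r$ gives a Ricci-flat counterexample to Conjecture
\ref{conj} with $k=n-1$ in every dimension $n\ge4$.
\end{rem}

\subsection{A Hessian estimate on collapsed spaces}

Let $u$ be a harmonic map to $\R^k$ defined near $p$, and put
\[
G_r=\Big(\fint_{B_r(p)}\langle\nabla u^a,\nabla u^b\rangle\,dm\Big)_{a,b}.
\]
If $G_r$ is invertible, let $T_r$ be the lower triangular matrix with positive
diagonal such that $T_rG_rT_r^t=\mathrm{Id}$. This is the normalization used in
the transformation theorems of \cite{CJN,HH}. Define
\[
E(r)=\inf\{\epsilon>0\mid T_ru\text{ is }(\epsilon,k)\text{-splitting on }B_r(p)\},
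\]
and put $E(r)=\infty$ if $G_r$ is singular. By Definition \ref{def-split}
below,
\[
r^2\fint_{B_r(p)}|\Hess (T_ru)^a|^2\,dm\le E(r)\qquad(1\le a\le k).
\]

On non-collapsed manifolds, \cite[Theorem 7.2]{CJN} bounds this Hessian by a
sum of entropy pinchings. It is asked in \cite[Section 1.2]{HH} whether some
Hessian estimate for $T_ru$ holds in the presence of collapse. We show that
the Hessian, summed over scales, is controlled linearly by the logarithm of the
determinant of the transformation.

\begin{thm}\label{thm-hess}
Let $(X,d,m)$ be an $\RCD(-(N-1)\delta,N)$ space with $0<\delta\le1$. Let
$u:B_2(p)\to\R^k$ be a $(\delta,k)$-splitting map, where $k\le N$. If
$0<s\le\frac14$ and $G_s$ is invertible, then
\begin{equation}\label{eq-hess}
\int_s^{1/4}\min\{1,E(r)\}\,\frac{dr}r\le C(N)\big(\delta+\log^+\det T_s\big).
\end{equation}
\end{thm}

Nothing is assumed about volume or about the balls of intermediate radius. On
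a smooth manifold, $\det T_s\to|du^1\wedge\dots\wedge du^k|(p)^{-1}$ as $s\to0$
whenever $du(p)$ has rank $k$. So a lower bound on the Jacobian at the single
point $p$ bounds the logarithmic measure of the scales at which $T_ru$ fails to
split. This is a partial converse of the non-degeneracy theorem of \cite{HH}.

\subsection{Some other remarks}

The proof of Theorem \ref{thm-hess} uses the norms
$\xi\mapsto\sup_{B_r(p)}|\nabla\langle\xi,u\rangle|$. The idea of following a
determinant-type invariant of these norms through the scales is due to Chen
\cite{Chen}, who uses it to select one scale for a compactness argument. We use
a different invariant, whose increment controls $E(r)$ linearly at every scale.
The subharmonicity of $|\nabla f|^2$ enters as it does in \cite{CCM}.

The spaces in Theorem \ref{thm-range} are time changes in the sense of Han and
Sturm \cite{HS}. The manifolds in Theorem \ref{thm-flat} belong to the
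Gibbons--Hawking family of Anderson, Kronheimer and LeBrun \cite{AKL}. The idea
of placing the centers in widely separated clusters, so as to obtain different
tangent cones at infinity, is Hattori's \cite{Hat}.

The scope of these results is limited. They concern a conjecture and a question
of \cite{HH}, and they fall short of a new fibration theorem. The right side of
\eqref{eq-hess} depends on $u$, whereas the estimate of \cite{CJN} is in terms
of the geometry alone. We do not decide Conjecture \ref{conj} when $k=2$ and
$2<N\le3$.

The paper is organized as follows. Section \ref{sec-2} collects background
results. Theorem \ref{thm-hess} is proved in Section \ref{sec-3}. Theorem
\ref{thm-density} and Theorem \ref{thm-range}(1) are proved in Section
\ref{sec-4}. The examples are constructed in Sections \ref{sec-5} and
\ref{sec-6}.

\section{Preliminary}\label{sec-2}

Balls are centered at $p$ unless another center is indicated. We use the
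pointed Gromov--Hausdorff distance in the definition of
$(\epsilon,k)$-Euclidean balls. For $k\ge1$, the unpointed distance gives the
same notion up to replacing $\epsilon$ by $C\sqrt\epsilon$, because the center
is an approximate midpoint of a diameter in the $\R^k$-direction.

\begin{defn}\label{def-split}
A harmonic map $u:B_r\to\R^k$ is $(\epsilon,k)$-splitting if, for all $a,b$,
\[
|\nabla u^a|\le1+\epsilon,\qquad
r^2\fint_{B_r}|\Hess u^a|^2<\epsilon,\qquad
\fint_{B_r}|\langle\nabla u^a,\nabla u^b\rangle-\delta^{ab}|<\epsilon.
\]
\end{defn}

Let $X$ be an $\RCD(-(N-1)\kappa,N)$ space, where $\kappa\ge0$, and let
$\kappa r^2\le1$. We use the following standard facts, in which $C=C(N)$.

A harmonic function $f$ is locally Lipschitz, and
\begin{equation}\label{eq-grad}
\esssup_{B_r}|\nabla f|\le Cr^{-1}\sup_{B_{2r}}|f|,
\end{equation}
see \cite{Jiang}. Moreover $|\nabla f|^2\in W^{1,2}_{\rm loc}$, and the Bochner
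inequality
\begin{equation}\label{eq-bochner}
\tfrac12\Delta|\nabla f|^2\ge|\Hess f|^2-(N-1)\kappa|\nabla f|^2
\end{equation}
holds weakly \cite{Gig18}. There is a cut-off function $0\le\varphi\le1$ with
support in $B_{2r}$, equal to $1$ on $B_r$, such that $r^2|\Delta\varphi|\le C$;
see \cite[Lemma 3.1]{MN}.

Let $w\in W^{1,2}_{\rm loc}$ be nonnegative, and let $a\ge0$ be a constant. The
weak Harnack inequality and the mean value inequality state that
\begin{align}
\Delta w\le a\text{ on }B_{4r}&\quad\Longrightarrow\quad
\fint_{B_{2r}}w\le C\Big(\essinf_{B_r}w+ar^2\Big),\label{eq-harnack}\\
\Delta w\ge-a\text{ on }B_{2r}&\quad\Longrightarrow\quad
\esssup_{B_r}w\le C\Big(\fint_{B_{2r}}w+ar^2\Big).\label{eq-mean}
\end{align}
Both follow from volume doubling and the Poincar\'e inequality, by Moser
iteration applied to $w+ar^2$; see \cite{BM}.

\begin{thm}[{\cite[Theorem 3.8]{BNS}}]\label{thm-BNS}
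For every $\epsilon>0$ there is $\eta(N,\epsilon)\in(0,1)$ such that, in an
$\RCD(0,N)$ space, $B_r$ is $(\epsilon,k)$-Euclidean whenever $B_{4r}$ carries
an $(\eta,k)$-splitting map.
\end{thm}

We also use Gigli's splitting theorem \cite{Gig13}: an $\RCD(0,N)$ space that
contains a line splits off $\R$ as a metric measure space. Finally, we need the
following special case of a theorem of Han and Sturm.

\begin{thm}[\cite{HS}]\label{thm-HS}
Let $(X_0,d_0,m_0)$ be an $\RCD(0,D)$ space, let $2<D<N$, and put
\[
c=\frac{(D-2)(N-2)}{N-D}.
\]
Let $w$ be a locally Lipschitz function with locally bounded Laplacian, such
that $\Delta w+c|\nabla w|^2\le0$. Let $d^w$ be the length metric with
conformal factor $e^w$, and assume that it is complete. Then
$(X_0,d^w,e^{2w}m_0)$ is an $\RCD(0,N)$ space.
\end{thm}

For $X_0=\R^D$ and smooth $w$ this is a direct computation: the
$N$-Bakry--\'Emery tensor of the new space is
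$-(\Delta w)g_{\rm Eucl}-c\,dw\otimes dw$. In general the change leaves the
Dirichlet energy unchanged, so the two spaces have the same harmonic functions.

\section{The Hessian estimate}\label{sec-3}

In this section $X$ is an $\RCD(-(N-1)\kappa,N)$ space with $\kappa R^2\le1$,
and $u:B_{2R}\to\R^k$ is harmonic, where $k\le N$. We assume that $G_s$ is
invertible for some $s\le R/4$. Then $G_r$ is invertible for every
$r\in[s,R]$. The letters $C,c_0,\eta_0$ denote positive constants depending
only on $N$.

\subsection{A monotone quantity}

For $r\in[s,R]$, the formula
\[
P_r(\xi)=\esssup_{B_r}|\nabla\langle\xi,u\rangle|
\]
defines a norm on $\R^k$. Let $d\theta$ be the uniform probability measure on
$S^{k-1}$, and put
\[
\mathcal D(r)=\min_{A\in SL(k,\R)}\int_{S^{k-1}}P_r(A\theta)^2\,d\theta.
\]
The minimum is attained because the integral is a proper function of $A$. The
function $\mathcal D$ is nondecreasing. Since $P_r(\xi)^2\ge\xi^tG_r\xi$, the
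inequality of arithmetic and geometric means gives
\begin{equation}\label{eq-Dlower}
\mathcal D(r)\ge\min_{A\in SL(k,\R)}\tfrac1k\tr(A^tG_rA)
=(\det G_r)^{1/k}=(\det T_r)^{-2/k}.
\end{equation}

\begin{lem}\label{lem-scale}
For every $r\in[s,R/4]$,
\[
\min\{1,E(r)\}\le C\Big(\log\frac{\mathcal D(4r)}{\mathcal D(r)}+\kappa r^2\Big).
\]
\end{lem}

\begin{proof}
Let $\eta$ be the quantity in parentheses. It suffices to prove that
$E(r)\le C\eta$ when $\eta\le\eta_0$.

Let $A$ attain $\mathcal D(4r)$, and put $v=\mathcal D(4r)^{-1/2}A^tu$. Let
$\Gamma_x$ be the quadratic form
$\Gamma_x(\xi)=|\nabla\langle\xi,v\rangle|^2(x)$, and put
\[
\bar\Gamma=\fint_{B_r}\Gamma_x\,dm(x),\qquad
q_t(\xi)=\esssup_{x\in B_t}\Gamma_x(\xi).
\]
Since $A$ is a competitor in the definition of $\mathcal D(r)$,
\begin{equation}\label{eq-pinch}
\int q_{4r}\,d\theta=1,\qquad
\int(q_{4r}-q_r)\,d\theta\le1-\frac{\mathcal D(r)}{\mathcal D(4r)}\le\eta.
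\end{equation}

\emph{Step 1: $q_{4r}$ is comparable to the Euclidean form.}
By John's ellipsoid theorem there is a positive definite quadratic form $Q$
with $Q\le q_{4r}\le kQ$. By \eqref{eq-pinch}, $\tr Q\le k$. The minimality of
$A$ gives
\[
1\le\min_{B\in SL(k,\R)}\int kQ(B\theta)\,d\theta=k(\det Q)^{1/k}.
\]
So the eigenvalues of $Q$ are bounded above and below, and
\begin{equation}\label{eq-john}
c_0|\xi|^2\le q_{4r}(\xi)\le C|\xi|^2.
\end{equation}

\emph{Step 2: estimates for $v$.}
For $\theta\in S^{k-1}$ put $w_\theta(x)=q_{4r}(\theta)-\Gamma_x(\theta)$. On
$B_{4r}$ we have $w_\theta\ge0$, and $\Delta w_\theta\le C\kappa$ by
\eqref{eq-bochner} and \eqref{eq-john}. The essential infimum of $w_\theta$ on
$B_r$ is $q_{4r}(\theta)-q_r(\theta)$. Hence \eqref{eq-harnack} and
\eqref{eq-pinch} give
\begin{equation}\label{eq-w}
\int\!\!\fint_{B_{2r}}w_\theta\,dm\,d\theta\le C\eta.
\end{equation}

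Testing \eqref{eq-bochner} against the cut-off function $\varphi$, we get
\[
r^2\fint_{B_r}|\Hess\langle\theta,v\rangle|^2
\le C\fint_{B_{2r}}w_\theta+C\kappa r^2.
\]
Integration in $\theta$ yields
\begin{equation}\label{eq-v1}
r^2\fint_{B_r}\sum_a|\Hess v^a|^2\le C\eta.
\end{equation}

Next, $|\Gamma_x(\theta)-\bar\Gamma(\theta)|\le w_\theta(x)+\fint_{B_r}w_\theta$.
The map $S\mapsto\int|S(\theta)|\,d\theta$ is a norm on the finite-dimensional
space of quadratic forms. So \eqref{eq-w} and volume doubling give, in the
operator norm,
\begin{equation}\label{eq-v2}
\fint_{B_{2r}}\|\Gamma_x-\bar\Gamma\|\,dm(x)\le C\eta.
\end{equation}
For each $\theta$, the function $(\Gamma_x(\theta)-\bar\Gamma(\theta))^+$ has
Laplacian at least $-C\kappa$. By \eqref{eq-mean} and \eqref{eq-v2},
\begin{equation}\label{eq-v3}
\Gamma_x\le\bar\Gamma+C\eta\,\mathrm{Id}\qquad\text{for almost every }x\in B_r.
\end{equation}

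\emph{Step 3: normalization.}
The function $q_{4r}-\bar\Gamma$ on $S^{k-1}$ is nonnegative, and its integral
is at most $C\eta$ by \eqref{eq-w}. It is $C$-Lipschitz, because it is a
difference of squares of norms bounded by $C|\xi|$. So it is everywhere less
than $c_0/2$ if $\eta_0$ is small. By \eqref{eq-john},
$\bar\Gamma\ge\frac{c_0}2\mathrm{Id}$.

We can write $T_ru=Bv$ for a constant matrix $B$, and then
$B\bar\Gamma B^t=\mathrm{Id}$. Thus $\|B\|\le C$. Now \eqref{eq-v3},
\eqref{eq-v1} and \eqref{eq-v2} give the three conditions of Definition
\ref{def-split} for $Bv$, with any $\epsilon>C\eta$.
\end{proof}

\begin{prop}\label{prop-sum}
We have
\[
\int_s^{R/4}\min\{1,E(r)\}\,\frac{dr}r
\le C\Big(\log\frac{\mathcal D(R)}{\mathcal D(s)}+\kappa R^2\Big).
\]
\end{prop}

\begin{proof}
Integrate Lemma \ref{lem-scale}. Since $\mathcal D$ is nondecreasing,
\begin{align*}
\int_s^{R/4}\log\frac{\mathcal D(4r)}{\mathcal D(r)}\,\frac{dr}r
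&=\int_{R/4}^R\log\mathcal D(r)\,\frac{dr}r
-\int_s^{4s}\log\mathcal D(r)\,\frac{dr}r\\
&\le\log4\cdot\log\frac{\mathcal D(R)}{\mathcal D(s)}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm-hess}}

Take $R=1$ and $\kappa=\delta$. For $\theta\in S^{k-1}$, the function
$(|\nabla\langle\theta,u\rangle|^2-1)^+$ has average at most $C\delta$ on $B_2$,
and its Laplacian is at least $-C\delta$. By \eqref{eq-mean},
$P_1(\theta)^2\le1+C\delta$. Hence $\mathcal D(1)\le1+C\delta$. Together with
\eqref{eq-Dlower}, this gives
\[
\log\frac{\mathcal D(1)}{\mathcal D(s)}\le C\delta+\frac2k\log\det T_s.
\]
The theorem follows from Proposition \ref{prop-sum}.\qed

\section{The density of splitting scales}\label{sec-4}

\begin{proof}[Proof of Theorem \ref{thm-density}]
The kernel of $G_r$ consists of those $\xi$ for which $\langle\xi,u\rangle$ is
constant on $B_r$. These subspaces decrease as $r$ increases, and their
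intersection is zero. So $G_s$ is invertible for some $s\ge4$.

By \eqref{eq-grad}, $\mathcal D(16R)\le C\omega(32R)^2$. Proposition
\ref{prop-sum} with $\kappa=0$ therefore gives
\[
\int_4^{4R}\min\{1,E(r)\}\,\frac{dr}r\le C(N)\log\omega(32R)+O(1).
\]
If $r\in\mathcal B_{\epsilon,k}$, then $E(4r)\ge\eta(N,\epsilon)$ by Theorem
\ref{thm-BNS}. Chebyshev's inequality now gives \eqref{eq-density}. To obtain
\eqref{eq-density2}, take $\omega(r)$ to be a constant multiple of $r^\alpha$.
\end{proof}

\begin{rem}
If $\omega$ is bounded, then so is the monotone function $\mathcal D$, and
Lemma \ref{lem-scale} gives $E(r)\to0$ as $r\to\infty$. This recovers the
splitting of all tangent cones at infinity proved in \cite{CCM,HH}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-range}(1)]
We only use that $h_{1+\delta}(X,p)\ge k$. Let $\epsilon'>0$. If
$\delta<1/C(N,\epsilon')$, then by \eqref{eq-density2} there are arbitrarily
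large $R$ such that $B_R$ is $(\epsilon',k)$-Euclidean. It remains to show
that, for $\epsilon'=\epsilon'(N,\epsilon)$ small, $B_r$ is then
$(\epsilon,k)$-Euclidean for all $r\le R/3$.

Suppose $N=k$. For small $\epsilon'$ the essential dimension of $X$ is $N$, by
its lower semicontinuity \cite{Kit}. So $m$ is a constant multiple of
$\mathcal H^N$ by \cite{BGHZ}. In a non-collapsed $\RCD(0,N)$ space, the
concentric sub-balls of an $(\epsilon',N)$-Euclidean ball are
$(\epsilon,N)$-Euclidean. This follows from volume convergence and volume
rigidity \cite{DPG}; see also \cite[Section 5]{HH}.

Suppose $k=1$ and $N\le2$. If $X$ has essential dimension one, it is a line or
a half-line \cite{KL}. Otherwise it is an Alexandrov surface of nonnegative
curvature \cite{BGHZ,LS}. In a nonnegatively curved Alexandrov space, the
required passage to smaller balls is \cite[Corollary 5.2]{LN}.
\end{proof}

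\section{Weighted counterexamples}\label{sec-5}

In this section we prove Theorem \ref{thm-range}(2).

\subsection{The model cone}

If $k\ge3$, let $X_0=\R^k$ with Lebesgue measure, and put $D=k$. If $k\le2$, so
that $N>k+1$, let $X_0=\R^k\times[0,\infty)$ with the Euclidean distance and
the measure $t^\beta dx\,dt$. Here $0<\beta<N-k-1$, and we put $D=k+1+\beta$.
In both cases $X_0$ is an $\RCD(0,D)$ space with $2<D<N$. The Laplacian of a
function $\phi(r)$ of the distance $r$ from the origin is
$\phi''+\frac{D-1}r\phi'$.

Every harmonic function $f$ on $X_0$ of growth order less than $2$ is an affine
function of $x^1,\dots,x^k$. Indeed, by \eqref{eq-grad} the difference between
$f$ and any $\R^k$-translate of $f$ has sublinear growth. Applying
\eqref{eq-grad} again shows that this difference is constant. So $f$ is the sum
of a linear function of $x$ and, when $k\le2$, a harmonic function $f_0$ on the
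weighted half-line. The weak equation, which includes the endpoint, gives
$t^\beta f_0'=0$.

\subsection{The time change}

The function $\psi(r)=(1+r^2)^{1-D/2}$ satisfies
\[
\Delta\psi=-D(D-2)(1+r^2)^{-1-D/2}<0.
\]
With $c$ as in Theorem \ref{thm-HS}, put
\[
R_j=2^{j^3},\qquad U(r)=\sum_{j\ge1}2^{-j}\psi(r/R_j),\qquad w=\frac1c\log U.
\]
Then $\Delta w+c|\nabla w|^2=\Delta U/(cU)\le0$. We have $U\le1$, and
$U(r)\ge2^{-j}\psi(1)$ for $r\le R_j$. Hence $U(r)=r^{-o(1)}$ as $r\to\infty$,
and
\[
d^w(0,z)=|z|^{1-o(1)}\qquad\text{as }|z|\to\infty.
\]
In particular $d^w$ is complete, and $X=(X_0,d^w,e^{2w}m_0)$ is an $\RCD(0,N)$
space.

The spaces $X$ and $X_0$ have the same harmonic functions, with the same growth
orders. Therefore $h_{1+\delta}(X,0)=k$ for every $\delta\in(0,1)$.

\subsection{A tangent cone at infinity without lines}

Use the coordinate $y=z/R_j$, and divide distances in $X$ by
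$2^{-j/c}R_j\to\infty$. Up to a constant factor in the measure, the result is
the time change of $X_0$ with $U$ replaced by
\[
U_j(y)=\sum_{l<j}2^{j-l}\psi\Big(\frac{R_j|y|}{R_l}\Big)+\psi(|y|)
+\sum_{l>j}2^{j-l}\psi\Big(\frac{R_j|y|}{R_l}\Big).
\]
The last sum tends to $1$ locally uniformly. Put $\tau_j=2^{-j^2}$. On
$\{|y|\ge\tau_j\}$ the first sum is at most
$2^j\big(R_{j-1}/(R_j\tau_j)\big)^{D-2}$, which tends to $0$. Since
$U_j\le2^j$, the diameter and the measure of $\{|y|\le\tau_j\}$ also tend to
$0$. So the rescaled spaces converge to the time change $Y$ of $X_0$ with
$e^w=(1+\psi)^{1/c}$. This is an $\RCD(0,N)$ space, and it is bi-Lipschitz to
$X_0$.

Suppose that $Y$ contains a line. By the splitting theorem, $Y$ carries a
harmonic function $f$ with $|\nabla f|_Y\equiv1$. Then $f$ is harmonic of
linear growth on $X_0$, so it is affine. Hence $|\nabla f|_Y$ is a constant
multiple of the nonconstant function $(1+\psi)^{-1/c}$, a contradiction.

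Since $Y$ has no line, one of its balls centered at the origin fails to be
$(\epsilon,1)$-Euclidean for some $\epsilon>0$. After decreasing $\epsilon$,
the same holds for a sequence of balls in $X$ with radii tending to infinity.
This completes the proof of Theorem \ref{thm-range}.\qed

\section{Ricci-flat counterexamples}\label{sec-6}

In this section we prove Theorem \ref{thm-flat}.

\subsection{Gibbons--Hawking metrics}

We recall the construction of \cite{AKL}. Let $\mathcal A\subset\R^3\setminus\{0\}$
be a set with $\sum_{a\in\mathcal A}|a|^{-1}<\infty$, and put
\[
V(x)=\sum_{a\in\mathcal A}\frac1{2|x-a|}.
\]
There is a hyperk\"ahler $4$-manifold $M_0$ with an isometric circle action
whose orbit map is a proper map $\pi:M_0\to\R^3$. Over
$\R^3\setminus\mathcal A$ the metric is
\[
g=V\,dx^2+V^{-1}\vartheta^2,
\]
where $\vartheta$ is a connection form with $d\vartheta=*dV$. It follows that:
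\begin{itemize}
\item the orbit space is $(\R^3,V\,dx^2)$, and the orbits have length
$2\pi V^{-1/2}$;
\item the push-forward of the volume is a constant multiple of $V\,dx$;
\item $\Delta_g(f\circ\pi)=(V^{-1}\Delta f)\circ\pi$, so the three components
of $\pi$ are harmonic.
\end{itemize}
Fix a point $p\in\pi^{-1}(0)$.

Let $\rho_0=1$ and $\rho_j\ge\Lambda\rho_{j-1}$, where $\Lambda\ge10$. Put
$R_j=2^{j/2}\rho_j$, and fix a unit vector $e\in\R^3$. Let $\mathcal A_j$
consist of
\[
n_j=\lceil2^{1-j}R_j\rceil
\]
distinct points in the unit ball about $R_je$, and let
$\mathcal A=\bigcup_{j\ge1}\mathcal A_j$. We have
$2^{-j}R_j\ge(\Lambda/\sqrt2)^j\ge1$. Hence $n_j\le3\cdot2^{-j}R_j$, and the
series for $V$ converges.

Put $W_j(y)=2^jV(R_jy)$. After distances are divided by $\rho_j$, the orbit
space becomes $(\R^3,W_j\,dy^2)$. The contribution of $\mathcal A_j$ alone
gives
\begin{equation}\label{eq-Wlower}
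W_j(y)\ge\frac1{2+|y|}.
\end{equation}
So if $\pi(z)=R_jy$, then
\[
\frac{d(p,z)}{\rho_j}\ge\int_0^{|y|}\frac{dt}{\sqrt{2+t}}.
\]
Since $\pi$ is proper, $M_0$ is complete. Moreover, for every $L\ge1$,
\begin{equation}\label{eq-growth}
|\pi(z)|\le C(L)\,2^{j/2}d(p,z)\qquad\text{whenever }d(p,z)\le L\rho_j.
\end{equation}

\subsection{The geometry at the scale of a cluster}

Let $Y$ be $\R^3$ with the length metric of $W\,dy^2$, where
\[
W(y)=1+\frac1{|y-e|}.
\]

\begin{lem}\label{lem-conv}
As $\Lambda\to\infty$, the spaces $(M_0,\rho_j^{-1}d,p)$ converge to $(Y,0)$ in
the pointed Gromov--Hausdorff sense. The convergence is uniform in $j\ge1$ and
in all the choices made above.
\end{lem}

\begin{proof}
The contribution of $\mathcal A_l$ to $W_j$ has the form
$\int|y-a|^{-1}d\mu_l(a)$. The measure $\mu_l$ is supported within distance
$1/R_j$ of $(R_l/R_j)e$, and its mass is
\[
\frac{2^jn_l}{2R_j}=(1+o(1))\,2^{j-l}\frac{R_l}{R_j}.
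\]
The terms with $l>j$ therefore tend to $\sum_{l>j}2^{j-l}=1$ locally uniformly.
The measure $\mu_j$ concentrates at $e$, and its mass tends to $1$. The
measures with $l<j$ concentrate at $0$, and their total mass is at most
$2\sum_{i\ge1}(\sqrt2/\Lambda)^i\to0$. Hence $W_j\to W$ in
$L^1_{\rm loc}(\R^3)$, and locally uniformly on $\R^3\setminus\{0,e\}$.

The rescaled orbits have length $2\pi W_j^{-1/2}2^{j/2}/\rho_j$. By
\eqref{eq-Wlower} this tends to $0$ over bounded sets. Also by
\eqref{eq-Wlower}, balls of fixed radius about $p$ lie over a fixed bounded
set.

It remains to show that nothing is lost near $0$ and $e$. Let $S_\tau$ be the
part of $M_0$ lying over the Euclidean $\tau$-ball about one of these two
points, in the coordinate $y$. We claim that
\[
\lim_{\tau\to0}\limsup_{\Lambda\to\infty}\operatorname{diam}S_\tau=0
\]
in the rescaled metric. For large $\Lambda$, the boundary $\partial S_\tau$ has
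diameter at most $C\sqrt\tau$. Normalize the volume so that it pushes forward
to $W_j\,dy$. Then $S_\tau$ has volume at most $C\tau^2$.

Let $z\in S_\tau$ have distance $t$ from $\partial S_\tau$. Then
$B_t(z)\subset S_\tau$. On the other hand, $B_{t+C}(z)$ contains the part of
$M_0$ over $\{2\le|y|\le3\}$, whose volume is at least $1$. By the
Bishop--Gromov inequality,
\[
\Big(\frac t{t+C}\Big)^4\le C\tau^2.
\]
This proves the claim, and hence the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-flat}}

The space $Y$ is a smooth Riemannian manifold away from $e$. Its tangent cone
at $e$ is $(\R^3,|y|^{-1}dy^2)$, the cone over the round $2$-sphere of radius
$\frac12$. So the singular set of the Ricci limit space $Y\times\R^{n-4}$ is
$\{e\}\times\R^{n-4}$, and this space does not split off $\R^{n-3}$. By the
splitting theorem it contains no isometric copy of $\R^{n-3}$.

By compactness there are $L\ge1$ and $\eta>0$, depending only on $n$, such that
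every pointed map from $B_L(0^{n-3})$ to $Y\times\R^{n-4}$ distorts some
distance by more than $2\eta$. By Lemma \ref{lem-conv} there is
$\Lambda_0=\Lambda_0(n)$ such that, for $\Lambda=\Lambda_0$ and every $j\ge1$,
the same holds for maps to $(M_0\times\R^{n-4},\rho_j^{-1}d)$, with $\eta$ in
place of $2\eta$. Consequently there is $\epsilon_0(n)>0$ such that the ball of
radius $r$ about $(p,0)$ in $M_0\times\R^{n-4}$ is not
$(\epsilon_0,n-3)$-Euclidean for any $r\in[L\rho_j,2L\rho_j]$.

Let $M$ be $M_0\times\R^{n-4}$ with distances divided by $L$, based at $(p,0)$.
Let $u$ consist of $\pi$ and the $n-4$ Euclidean coordinates. We have just
proved (2), and (1) follows from \eqref{eq-growth}.

To prove (3), note that the integrals of the $W_j$ over a fixed ball are
bounded independently of $j$, by the description of the measures $\mu_l$. With
\eqref{eq-growth} this gives, in $M_0$,
\[
\vol B_{\rho_j}(p)\le C\,2^{-j}R_j^3=C\,2^{j/2}\rho_j^3=o(\rho_j^4).
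\]
So $M$ does not have Euclidean volume growth. If $h_{1+\alpha}(M,p)\ge n$ for a
sufficiently small $\alpha$, then the proof of Theorem \ref{thm-range}(1) shows
that all balls about $p$ are Gromov--Hausdorff close to Euclidean $n$-balls.
Volume convergence then forces Euclidean volume growth, a contradiction.\qed

\end{document}
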